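\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Chiral Order in Copolymers of Chiral and Achiral Units
at Any Composition, Temperature, and Chain Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A small fraction of chiral monomers can select the helical sense of a
polyisocyanate.  The standard model of this effect is a one-dimensional
Ising model with quenched random fields of one sign.  We obtain its chiral
order parameter as the limit of explicit matrix formulas, and prove an
error bound that is independent of the composition, the energies, the
temperature, and the chain length.  The error is below $0.006$ with
$5\times5$ matrices and below $2.4\times10^{-5}$ with $7\times7$ matrices.
The same bound holds for each monomer of each sequence.  We also show that
the smallest such error attainable with $D\times D$ matrices is
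$e^{-\pi D+o(D)}$.
\end{abstract}
\maketitle

Experiments by Green and coworkers have shown that the helical sense of a
polyisocyanate responds to very weak chiral influences~\cite{review}.  In
``sergeants-and-soldiers'' copolymers, a few chiral monomers are scattered
among achiral ones, and they impose their preferred sense on long
stretches of the chain~\cite{ssexp}.  In ``majority-rule'' copolymers,
both enantiomers are present, and a slight excess of either one has a
similar effect~\cite{majority}.  In each case the monomer sequence is
frozen during synthesis, so the measured optical activity is a quenched
average over sequences.

Selinger and Selinger described both systems by the random-field Ising
chain~\cite{theory1,theory2}, and Gu {\it et~al.} analyzed a related
model of helix reversals~\cite{gu}.  For the sergeants-and-soldiers
system, Ref.~\cite{theory2} predicts the chiral order parameter
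\begin{equation}
M\approx\tanh\frac{rLh}{k_BT},\qquad
\frac1L\approx e^{-2J/k_BT}+\frac1N .
\label{old}
\end{equation}
Here $r$ is the fraction of chiral monomers, $2h$ is the energy that one
of them pays in the wrong helix, $2J$ is the energy of a helix reversal,
and $N$ is the chain length.  This prediction treats the chain as a set of
rigid domains whose size $L$ is independent of $r$ and $h$.  Its error is
not controlled, and had to be assessed by simulation.

More precise results are known in particular regimes.  The infinite chain
has been solved when the nonzero fields are infinite~\cite{gm} or
exponentially distributed~\cite{nl}, and its free energy has been expanded
for large $J$ at a fixed distribution of fields~\cite{dh}.  The closest
exact result is due to Comtet, Texier, and Tourigny~\cite{ctt}.  In the
present language, it gives the free energy for fields of one sign as a
continued fraction, in the continuum limit and at infinite length.  On the
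lattice, one can use cycle expansions~\cite{cycle} or finite
approximations to a transfer operator~\cite{bai,bs}.  However, the error
estimates for those methods depend on how strongly each transfer matrix
contracts.  They degenerate when $J$ is large and the fields are dilute,
which is the regime of the experiments.

In this paper, we give a solution of the lattice model that covers all
values of $r$, $h$, $J$, and $N$ at once.  We show that the mean helicity
of any monomer, which is a ratio of partition functions, can be written to
high accuracy as a product of small matrices with no denominator.  The
quenched average can then be taken one factor at a time.  We prove that
the error decreases exponentially with the size of the matrices, with
constants that are pure numbers, and we determine the best possible
exponent.  The idea of absorbing the denominator into a matrix product has
been used numerically for random spin chains~\cite{vtb}.  Our matrices
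come from interpolation, as in Ref.~\cite{bs} and in kernel approximations
of nonlinear dynamics~\cite{koopman}.  The new elements are a variable in
which the error is uniform, the explicit bound, and the optimal exponent.

We measure energies in units of $k_BT$, and let $\sigma_i=\pm1$ denote the
sense of the helix at monomer $i$.  The Hamiltonian of an open chain is
\begin{equation}
H=-\sum_{i=1}^{N-1}J_i\sigma_i\sigma_{i+1}-\sum_{i=1}^Nh_i\sigma_i ,
\end{equation}
where for now $J_i>0$ and $h_i\geq0$ are arbitrary.  The model of
Ref.~\cite{theory2} has $J_i=J$ and independent fields, equal to $h$ with
probability $r$ and to $0$ otherwise.  The order parameter $M$ is the
average of $N^{-1}\sum_i\langle\sigma_i\rangle$ over those fields.

We begin with the usual recursion for effective fields~\cite{ba}.  Let
$m_i$ be the mean of $\sigma_i$ in the chain of monomers $1,\ldots,i$
alone.  Let $m_i'$ be its mean in the chain $i,\ldots,N$ alone, with $h_i$
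omitted.  Then
\begin{equation}
\langle\sigma_i\rangle=\frac{m_i+m_i'}{1+m_im_i'} .
\label{join}
\end{equation}
Each of $m_i$ and $m_i'$ is generated from $m=0$ by working inward from an
end of the chain.  A field $h$ sends $m$ to $(m+\tanh h)/(1+m\tanh h)$,
and a bond $J$ sends $m$ to $m\tanh J$.  These maps are the flows
$dm/dh=1-m^2$ and $dm/dJ^*=-2m$, where $e^{-2J^*}=\tanh J$.  Both preserve
the interval $0\leq m\leq1$.

To put the two flows on an equal footing, we define $x$ by
\begin{equation}
m=\frac{\kappa+x}{1-\kappa x},\qquad \kappa=\sqrt2-1 .
\label{variable}
\end{equation}
The interval $0\leq m\leq1$ becomes $I=[-\kappa,\kappa]$.  Using
$1-\kappa^2=2\kappa$ and $1+\kappa^2=2\sqrt2\,\kappa$, we find
\begin{equation}
\frac{dx}{ds}=V_\pm(x)\equiv\pm(1-x^2)-2x .
\label{flow}
\end{equation}
A field acts as $V_+$ for a ``time'' $h/\sqrt2$, and a bond acts as $V_-$
for a time $J^*/\sqrt2$.  Equation~(\ref{join}) becomes
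$\langle\sigma_i\rangle=S(x,x')$, with
\begin{equation}
S(x,x')=\frac1{\sqrt2}\left(\frac{2+x+x'}{1+xx'}-1\right).
\label{S}
\end{equation}
The advantage of this variable is that both flows contract $I$ at a rate
of order one.  A step that creates a small error therefore also removes a
comparable fraction of the earlier errors, however weak that step may be.

We now replace $I$ by a finite set of nodes.  For an even integer
$K\geq2$, let
\begin{equation}
x_j=-\kappa\cos\frac{\pi j}{K}\quad(j=0,\ldots,K),\qquad
B(x)=\prod_{j=0}^K\frac{x-x_j}{1-x_jx}.
\label{nodes}
\end{equation}
We define three fixed matrices of size $K+1$ by ${\sf S}_{jk}=S(x_j,x_k)$
and
\begin{equation}
{\sf A}^\pm_{jk}=\frac{V_\pm(x_j)}{\sqrt2}\,
\frac{B'(x_j)}{B'(x_k)\,(x_j-x_k)}\quad(j\neq k),\qquad
{\sf A}^\pm_{jj}=-\sum_{k\neq j}{\sf A}^\pm_{jk}.
\label{A}
\end{equation}
To each field we assign ${\sf F}_i=\exp(h_i{\sf A}^+)$, and to each bond
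${\sf G}_i=\exp(J_i^*{\sf A}^-)$.  Starting from the row vector
${\sf u}=(1,0,\ldots,0)$, which represents $m=0$, we form
\begin{equation}
{\sf p}_i={\sf u}\,{\sf F}_1{\sf G}_1\cdots{\sf F}_{i-1}{\sf G}_{i-1}{\sf F}_i,
\qquad
{\sf p}'_i={\sf u}\,{\sf F}_N{\sf G}_{N-1}\cdots{\sf F}_{i+1}{\sf G}_i,
\end{equation}
with ${\sf p}'_N={\sf u}$.  Our main result is that, for every chain and
every monomer in it,
\begin{equation}
\left|\langle\sigma_i\rangle-{\sf p}_i\,{\sf S}\,{\sf p}_i'^{\,\top}\right|
\leq\epsilon_K\equiv\frac{80K(K+1)}{(22.9)^K}.
\label{main}
\end{equation}
In particular, $\epsilon_4<0.006$, $\epsilon_6<2.4\times10^{-5}$, and
$\epsilon_8<8\times10^{-8}$.

Each random field appears in just one factor of this product.  Hence, for
the sergeants-and-soldiers copolymer, we can replace every ${\sf F}_i$ by
its average.  With
\begin{equation}
\bar{\sf F}=1-r+r\,e^{h{\sf A}^+},\qquad
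{\sf W}=\bar{\sf F}\,e^{J^*{\sf A}^-},
\end{equation}
we obtain
\begin{equation}
M_K=\frac1N\sum_{i=1}^N{\sf u}\,{\sf W}^{i-1}\,\bar{\sf F}\,{\sf S}\,
\left({\sf u}\,{\sf W}^{N-i}\right)^\top,\qquad |M-M_K|\leq\epsilon_K .
\label{M}
\end{equation}
This is our replacement for Eq.~(\ref{old}).  It becomes exact as
$K\to\infty$, uniformly in $r$, $h$, $J$, and $N$.

To prove Eq.~(\ref{main}), we adapt the energy and duality arguments used
for parabolic equations~\cite{thomee}.  Steps A--E assume only that the
nodes are distinct points of $I$, symmetric about $0$, which include $0$
and $x_0=-\kappa$.  They bound the error in terms of
\begin{equation}
\beta=\max_I|B(x)|,\qquad \beta_0=\max_I|B(x)/x|,\qquad
\beta_1=\max_I|B'(x)| .
\end{equation}
Step F estimates these numbers for the nodes~(\ref{nodes}).

\paragraph*{Step A:  The two flows.}  We work with real power series
$f=\sum_nf_nx^n$ that converge for $|x|<1/\kappa$.  Let
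$\langle f,g\rangle=\sum_nf_ng_n$, $\|f\|^2=\sum_nf_n^2$, and
$\|f\|_*^2=\sum_nnf_n^2$.  Let ${\cal L}f=V_\pm f'$ be the generator of
either flow.  If $g_0=0$, then $\|g\|\leq\|g\|_*$, and
\begin{equation}
\langle g,{\cal L}f\rangle=\sum_{n\geq1}nf_nd_n,\qquad
d_n=-2g_n\pm(g_{n-1}-g_{n+1}).
\end{equation}
By shifting indices, we find
\begin{gather*}
\Bigl|\sum_{n\geq1}ng_n(g_{n-1}-g_{n+1})\Bigr|
=\Bigl|\sum_{n\geq1}g_ng_{n+1}\Bigr|\leq\tfrac12\|g\|_*^2,\\
\sum_{n\geq1}n(g_{n-1}-g_{n+1})^2
\leq2\sum_{n\geq1}n(g_{n-1}^2+g_{n+1}^2)=4\|g\|_*^2 .
\end{gather*}
Thus $\sum_nnd_n^2\leq(4+2+4)\|g\|_*^2$, and for $g_0=0$ we have
\begin{equation}
\langle g,{\cal L}g\rangle\leq-\tfrac32\|g\|_*^2,\qquad
|\langle g,{\cal L}f\rangle|\leq\sqrt{10}\,\|g\|_*\|f\|_* .
\label{coercive}
\end{equation}

\paragraph*{Step B:  Interpolation.}  For $y\in I$, the function
$k_y(x)=1/(1-xy)$ satisfies $\langle k_y,f\rangle=f(y)$.  Let $\Pi$ be the
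orthogonal projection onto the span of the $k_{x_j}$, and let $Q=1-\Pi$.
This span consists of the polynomials of degree at most $K$ divided by
$\prod_j(1-x_jx)$.  It contains the constants, because $0$ is a node.
The function $\Pi f$ agrees with $f$ at the nodes, so
\begin{equation}
\Pi f=\sum_kf(x_k)\,\ell_k,\qquad
\ell_k(x)=\frac{B(x)}{B'(x_k)(x-x_k)} .
\label{cardinal}
\end{equation}
Since $\sum_k\ell_k=1$, Eq.~(\ref{A}) says that
$\sqrt2\,{\sf A}^\pm_{jk}=V_\pm(x_j)\ell_k'(x_j)$ for all $j$ and $k$.

The function $[1-B(y)B(x)]/(1-xy)$ has no pole at $x=1/y$, because
$B(1/y)=1/B(y)$.  It therefore lies in the span, and it agrees with $k_y$
at the nodes.  Hence
\begin{equation}
Qk_y=B(y)\,Bk_y .
\label{residual}
\end{equation}
To find the size of $Bk_y$, we write $\|f\|_*^2$ as the average of
$\bar f\,xf'$ over the unit circle.  There $|B|=1$, and $\bar B\,xB'$ is
the sum of the Poisson kernels of the nodes.  This gives a special case of
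Carleson's formula~\cite{carleson},
\begin{equation}
\|Bk_y\|_*^2=\frac{y^2}{(1-y^2)^2}
+\frac1{1-y^2}\sum_{j=0}^K\frac{1+x_jy}{1-x_jy}.
\end{equation}
The first term is at most $1/4$.  By pairing $x_j$ with $-x_j$, we see
that the sum is at most $(K+1)(1+\kappa^4)/(1-\kappa^4)$.  Thus
\begin{equation}
\|Bk_y\|_*^2\leq\tfrac14+1.281(K+1)\leq\mu^2\equiv1.4(K+1).
\label{mu}
\end{equation}

\paragraph*{Step C:  Error along the chain.}  Consider the part of the
chain that determines ${\sf p}_i$.  It defines a trajectory $X(s)$ of
Eq.~(\ref{flow}) for $0\leq s\leq s_1$, with the sign switching between
fields and bonds.  We represent this trajectory by $v=k_{X(s)}$, and the
evolving row vector by $p=\sum_j{\sf p}^{(j)}k_{x_j}$, where
${\sf p}^{(j)}$ are its components.  At $s=0$ we have $p=v=k_{-\kappa}$.
For any fixed $f$, Step B gives
\begin{equation}
\frac{d}{ds}\langle v,f\rangle=\langle v,{\cal L}f\rangle,\qquad
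\frac{d}{ds}\langle p,f\rangle=\langle p,{\cal L}\Pi f\rangle .
\label{evolution}
\end{equation}
We split the error as $e=p-v=\theta-\eta$, with $\theta=p-\Pi v$ and
$\eta=Qv$.  These functions have no constant term, because
$\langle p,1\rangle=\langle v,1\rangle=1$ and $B(0)=0$.
Equations~(\ref{residual}) and~(\ref{mu}) give $\|\eta\|_*\leq\mu\beta$.
Equations~(\ref{evolution}) and~(\ref{coercive}) then give
\begin{equation}
\frac12\frac{d}{ds}\|\theta\|^2=\langle\theta-\eta,{\cal L}\theta\rangle
\leq-\tfrac32\|\theta\|_*^2+b\|\theta\|_* ,\qquad b=\sqrt{10}\,\mu\beta .
\label{energy}
\end{equation}
The right side is negative whenever $\|\theta\|>2b/3$.  Since
$\theta(0)=0$, we have $\|\theta\|\leq2b/3$ at all times.  Because
$\theta$ and $\eta$ are orthogonal, it follows that
\begin{equation}
\|e\|\leq\tfrac73\mu\beta .
\label{e1}
\end{equation}

We also need an integrated bound in the stronger norm.  We multiply
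Eq.~(\ref{energy}) by $w=e^{-2(s_1-s)}$ and integrate by parts over
$0\leq s\leq s_1$.  Using $\|\theta\|^2\leq(2b/3)\|\theta\|_*$, we obtain
\begin{equation}
\tfrac32\int w\|\theta\|_*^2\,ds
\leq\int w\|\theta\|^2ds+b\int w\|\theta\|_*\,ds
\leq\tfrac53b\int w\|\theta\|_*\,ds .
\end{equation}
Since $\int w\,ds\leq1/2$, the Cauchy-Schwarz inequality implies
$\int w\|\theta\|_*ds\leq5b/9$.  Adding the contribution of $\eta$ gives
\begin{equation}
\int w\|e\|_*\,ds\leq2.257\,\mu\beta .
\label{e2}
\end{equation}
Note that neither bound depends on $s_1$ or on the switching times.

\paragraph*{Step D:  Effect on the helicity.}  Fix $x'\in I$.  Let $\Phi_s$
be the exact flow from time $s$ to time $s_1$, and let
$f_s(x)=S(\Phi_s(x),x')$.  This is a linear fractional function, and it
obeys $\partial_sf_s=-{\cal L}f_s$.  At $s=s_1$, Eq.~(\ref{join}) places
its pole in the range $-\infty\leq m\leq-1$.  Running either flow backward
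keeps the pole in that range, which corresponds to real $|x|\geq1/\kappa$.
We can therefore write
\begin{equation}
f_s=f_s(0)+c\,x\,k_y,\qquad Qf_s=c\,\frac{B(y)}{y}\,Bk_y ,
\label{test}
\end{equation}
where $y\in I$ and $c=f_s'(0)$ depend on $s$.  The second equation follows
from Eq.~(\ref{residual}), and holds at $y=0$ by continuity.

The coefficient $c$ decays backward in time.  Indeed, for either flow,
\begin{equation}
V_\pm'+\frac{2xV_\pm}{1-x^2}=-2-\frac{4x^2}{1-x^2}\leq-2 .
\end{equation}
The left side is the logarithmic growth rate of an infinitesimal distance
$dx/(1-x^2)$, so $\Phi_s'(0)\leq[1-\Phi_s(0)^2]\,w$.  Furthermore,
$0\leq\partial S/\partial m\leq1$, and $(1-x^2)\,dm/dx\leq\sqrt2$ on $I$.
Hence $0\leq c\leq\sqrt2\,w$.

Now Eq.~(\ref{evolution}) gives
\begin{equation}
\frac{d}{ds}\langle p,f_s\rangle=-\langle v,{\cal L}Qf_s\rangle
-\langle e,{\cal L}Qf_s\rangle .
\label{duality}
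\end{equation}
On $I$ we have $|V_\pm|\leq4\kappa$, $|k_y|\leq1/(2\kappa)$, and
$|k_y'|\leq1/(4\kappa)$.  By Eq.~(\ref{test}), the first term in
Eq.~(\ref{duality}) has magnitude at most $c\beta_0(2\beta_1+\beta)$.  By
Eqs.~(\ref{coercive}) and~(\ref{mu}), the second has magnitude at most
$\sqrt{10}\,c\beta_0\mu\|e\|_*$.  At $s=0$, the product
$\langle p,f_s\rangle$ equals the exact value $S(X(s_1),x')$.  Integrating
and using Eq.~(\ref{e2}), we obtain
\begin{equation}
|\langle e(s_1),S(\cdot,x')\rangle|\leq
\frac{\beta_0(2\beta_1+\beta)}{\sqrt2}+10.1\,\mu^2\beta\beta_0 .
\label{oneside}
\end{equation}

\paragraph*{Step E:  Joining the two parts.}  Steps C and D apply equally
to the other part of the chain.  Let $e$ and $e'$ be the final errors of
the two parts.  The difference
${\sf p}_i{\sf S}{\sf p}_i'^{\,\top}-\langle\sigma_i\rangle$ consists of
two terms of the form~(\ref{oneside}), together with a term in which $e$
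and $e'$ act on the two arguments of $S$.  Expanding Eq.~(\ref{S}) and
using $e_0=e_0'=0$, we can write that last term as
\begin{equation}
\frac1{\sqrt2}\sum_{n\geq1}(-1)^ne_n'\,(2e_n+e_{n+1}-e_{n-1}) .
\end{equation}
The sequence $e_{n+1}-e_{n-1}$ is orthogonal to $e_n$ and has norm at most
$2\|e\|$.  Thus this term has magnitude at most $2\|e\|\|e'\|$.  With
Eq.~(\ref{e1}), the total is
\begin{equation}
\left|\langle\sigma_i\rangle-{\sf p}_i{\sf S}{\sf p}_i'^{\,\top}\right|
\leq\sqrt2\,\beta_0(2\beta_1+\beta)+\mu^2\beta\,(20.2\beta_0+10.9\beta).
\label{general}
\end{equation}

\paragraph*{Step F:  The nodes.}  For the nodes~(\ref{nodes}), we have
$B=\omega/\tilde\omega$, where
\begin{equation}
\omega(x)=T_{K+1}(x/\kappa)-T_{K-1}(x/\kappa),\qquad
\tilde\omega(x)=x^{K+1}\omega(1/x),
\end{equation}
and $T_n$ is a Chebyshev polynomial.  Setting $x=\kappa\cos\phi$ gives
$\omega=-2\sin\phi\sin K\phi$.  Since $K$ is even, it follows that
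$|\omega|\leq2$, $|\omega/x|\leq2K/\kappa$, and $|\omega'|\leq4K/\kappa$ on
$I$.  Setting $q=(1-\kappa^2x^2)^{1/2}$ gives
\begin{equation}
\tilde\omega=\frac q\kappa\left[\left(\frac{1+q}\kappa\right)^K
-\left(\frac{1-q}\kappa\right)^K\right]\geq2.378\,\lambda^K,\qquad
\lambda=\frac{1+\sqrt{1-\kappa^4}}{\kappa}=4.7926\ldots,
\end{equation}
where we used $q\geq(1-\kappa^4)^{1/2}$.  Pairing opposite nodes gives
$|\tilde\omega'/\tilde\omega|\leq K\kappa^3/(1-\kappa^4)<0.074K$.  Hence
\begin{equation}
\beta\leq0.85\,\lambda^{-K},\qquad \beta_0\leq2.04K\lambda^{-K},\qquad
\beta_1\leq4.13K\lambda^{-K}.
\end{equation}
For $K\geq2$, the two terms in Eq.~(\ref{general}) are then at most
$23.9K(K+1)\lambda^{-2K}$ and $54.6K(K+1)\lambda^{-2K}$.  Since
$\lambda^2>22.9$, this proves Eq.~(\ref{main}).

We can now ask whether any other construction could converge faster.  By a
$D$-state formula, we mean an approximation to $\langle\sigma_i\rangle$ by
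the scalar product of two vectors with $D$ components.  One vector may
depend in any way on the monomers up to $i$, and the other on the monomers
beyond $i$.  Both may depend on $h$, $J$, $N$, and $i$.  Every product of
$D\times D$ matrices along the chain has this form.  Let $E_D$ be the
smallest error that such formulas can guarantee for all sequences and all
parameters.  The answer is very different for the two classes of
copolymers.

\paragraph*{Case A:  Sergeants and soldiers.}  For fields equal to $0$ or
$h$, we will show that
\begin{equation}
\lim_{D\to\infty}\frac{\ln E_D}{D}=-\pi .
\label{optimal}
\end{equation}
We use the solution of Zolotarev's extremal problem~\cite{bt,akhiezer}.
Let $Z_n$ be the infimum of $\sup_{[a,b]}|R|/\inf_{[-b,-a]}|R|$ over
rational functions $R$ of degree at most $n$.  Then
$\Lambda^{-n}\leq Z_n\leq4\Lambda^{-n}$, where
$\ln\Lambda=2\pi\,{\bf K}(a/b)/{\bf K}'(a/b)$ and ${\bf K}$, ${\bf K}'$
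are the complete elliptic integrals.  The infimum is attained by
$R(z)=\prod_j(z-z_j)/(z+z_j)$, with $n$ distinct zeros in $(a,b)$ that are
symmetric under $z\to ab/z$.  The map $z=(1+x)/(1-x)$ sends $I$ to
$[\kappa,1/\kappa]$.  For the modulus $\kappa^2$ one has
${\bf K}'=2{\bf K}$, so $\Lambda=e^\pi$.  Thus every product $B$ of the
form~(\ref{nodes}) with $n$ factors satisfies $\max_IB^2\geq e^{-\pi n}$,
and a symmetric choice of nodes achieves $\max_IB^2\leq4e^{-\pi n}$.

For the upper bound, we take those nodes with $n$ odd, and add
$\pm\kappa$.  Then $\beta\leq2e^{-\pi n/2}$, while $|B|\leq1$ in the unit
disk.  Given $\delta>0$, the two-constants theorem implies that
$|B|\leq\beta^{1-\delta}$ in a neighborhood of $I$ that depends only on
$\delta$.  Cauchy's estimate gives
$\beta_0\leq\beta_1\leq C_\delta\beta^{1-\delta}$.  Since $\delta$ is
arbitrary and $E_D$ is nonincreasing, Eq.~(\ref{general}) gives
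$E_D\leq e^{-\pi D+o(D)}$.

For the lower bound, we choose points $y_0,\ldots,y_{D+1}$ in $I$ to
maximize $\prod_{j<k}|y_j-y_k|/(1-y_jy_k)$.  Let $B$ now be the product
with these zeros, and let $B_j$ be the same product with factor $j$
omitted.  By maximality, $|B_j|$ attains its maximum on $I$ at $y_j$.
Hence $|B'(y_j)|\geq|B_j(y_j)|\geq e^{-\pi(D+1)/2}$.  The matrix
$C_{jk}=1/(1-y_jy_k)$ is the Gram matrix of the $k_{y_j}$.  Its inverse is
the Gram matrix of the dual basis~(\ref{cardinal}), so
\begin{equation}
|(C^{-1})_{jk}|=\frac1{|B'(y_j)B'(y_k)|\,(1-y_jy_k)}
\leq\frac{e^{\pi(D+1)}}{1-\kappa^2}.
\label{inverse}
\end{equation}
On the other hand, Eq.~(\ref{S}) gives
\begin{equation}
C_{jk}=\frac{(1+\kappa^2)\,[1+S(y_j,-y_k)]}{2(1+\kappa y_j)(1-\kappa y_k)} .
\label{cauchy}
\end{equation}
As $J\to\infty$, the values of $m_i$ and $m_i'$ become $\tanh nh$ and
$\tanh n'h$, where $n$ and $n'$ count the chiral monomers on the two
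sides.  By taking $h$ small and $N$ large, we can bring $x$ and $x'$
arbitrarily close to all of the points $y_j$ and $-y_k$.  If we insert a
$D$-state formula with error $E$ into Eq.~(\ref{cauchy}), we obtain a
matrix $\tilde C$ of rank at most $D+1$, whose entries are within $E$ of
those of $C$.  Because $\tilde C$ is singular, $C^{-1}(C-\tilde C)$ has an
eigenvalue $1$, and hence an absolute row sum of at least $1$.  With
Eq.~(\ref{inverse}), this implies
\begin{equation}
E_D\geq\frac{1-\kappa^2}{(D+2)^2}\,e^{-\pi(D+1)},
\end{equation}
which completes the proof of Eq.~(\ref{optimal}).  Since
$e^\pi=23.14\ldots$, the base $22.9$ in Eq.~(\ref{main}) is within about
1\% of the best possible.  Note that the lower bound comes from completely
rigid chains.  Helix reversals do not change the exponent.

\paragraph*{Case B:  Fields of both signs.}  If the fields can be $0$ or
$\pm h$, a rigid chain has $\langle\sigma_i\rangle=\tanh[(n+n')h]$, where
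$n$ and $n'$ are now integers of either sign.  We choose $n=2j+1$ and
$n'=-2k$ for $j,k=0,\ldots,D+1$, and let $h\to\infty$.  The values of
$(1+\langle\sigma_i\rangle)/2$ then form a triangular matrix of ones,
whose inverse has absolute row sums of at most $2$.  The same rank
argument gives $E_D\geq1/(D+2)$.  Thus no formula can converge
exponentially for all sequences and parameters once opposite enantiomers
compete.  The restriction to one sign in Eq.~(\ref{main}) is essential.

Because the error bound contains no parameters, we can take limits in
Eq.~(\ref{M}) without weakening it.  For example, Eqs.~(\ref{coercive})
and~(\ref{evolution}) show that, on row vectors with zero sum,
$\bar{\sf F}$ does not increase the norm $\|p\|$ and $e^{J^*{\sf A}^-}$
strictly decreases it.  Hence ${\sf u}{\sf W}^n$ converges to the unique
vector ${\sf v}$ with ${\sf vW}={\sf v}$ and unit sum.  For an infinite
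chain,
\begin{equation}
M_K={\sf v}\,\bar{\sf F}\,{\sf S}\,{\sf v}^\top ,
\end{equation}
which is a rational function of $r$.  Similarly, we can let $J\to\infty$
with $h$, $\rho=re^{2J}$, and $\nu=Ne^{-2J}$ fixed.  Since
$J^*\sim e^{-2J}$, we obtain
\begin{equation}
M_K=\frac1\nu\int_0^\nu dt\;{\sf u}\,e^{t\Omega}\,{\sf S}
\left({\sf u}\,e^{(\nu-t)\Omega}\right)^\top,\qquad
\Omega={\sf A}^-+\rho\left(e^{h{\sf A}^+}-1\right).
\label{scaling}
\end{equation}
This is the regime of Ref.~\cite{ctt}, now with a finite chain length.

These expressions show where Eq.~(\ref{old}) loses accuracy.  Consider
long chains with $h\to0$ and $\xi=\rho h$ fixed.  Then
$\Omega\to{\sf A}^-+\xi{\sf A}^+$, just as for a stiff homopolymer in a
uniform field $\xi e^{-2J}$.  This holds for every $K$, so the copolymer
has the homopolymer value $M=\xi/(1+\xi^2)^{1/2}$.  Equation~(\ref{old})
predicts $\tanh\xi$ instead.  At $\xi=2$ the two values are $0.894$ and
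$0.964$, which differ by more than ten times $\epsilon_4$.

The difference also matters for fitting experiments.  For long chains,
Eq.~(\ref{old}) contains $h$ and $J$ only through $he^{2J}$, and
Ref.~\cite{theory2} found that the data determined a curve in the $(h,J)$
plane rather than a point.  The model itself has no such degeneracy, as an
elementary expansion in $r$ shows.  Let $\tau=\tanh h$.  In a long chain,
one chiral monomer induces a total helicity $\tau e^{2J}$, and two at a
distance $l$ induce $2\tau e^{2J}/(1+\tau^2\tanh^lJ)$.  Summing over pairs
gives, for large $J$,
\begin{equation}
M=\rho\tau-\frac{\ln(1+\tau^2)}{\tau}\,(\rho\tau)^2+\cdots .
\end{equation}
The ratio $\ln(1+\tau^2)/\tau$ increases strictly for $0<\tau\leq1$.
Hence the slope and curvature at one temperature determine both energies,
in principle.  We have not refitted the published data, but Eq.~(\ref{M})
allows such a fit to the whole curve, with no simulation and with a known
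theoretical error.

Equation~(\ref{main}) holds sequence by sequence, so it also applies to
more detailed models of real samples.  If there are several kinds of
chiral monomer that favor the same sense, we average $e^{h{\sf A}^+}$ over
them.  If the sequence has Markov correlations, or if the reversal energy
depends on the two adjacent monomers, we enlarge ${\sf W}$ to carry the
monomer type.  If the sample is polydisperse, we average Eq.~(\ref{M})
over $N$.  In each case the error remains at most $\epsilon_K$.

In conclusion, we have expressed the chiral order of the
sergeants-and-soldiers copolymer as the limit of explicit formulas built
from small matrices.  The absolute error has a single bound for all
compositions, energies, temperatures, and chain lengths, and it is already
below $0.006$ with five states.  For individual sequences, the best
possible error falls by a factor of $e^\pi$ per state, and this rate is
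achieved by the same construction with Zolotarev's nodes.

\end{document}
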